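# A short proof of the conditional stability of multi-solitons for the one-dimensional Klein–Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan proved that sums of well-separated solitons of the one-dimensional double power Klein–Gordon equation are stable in the energy space, once one unstable parameter per soliton is adjusted. We give a short, self-contained proof of the full theorem. The main tool is a single energy–momentum functional built from a concave function of a rarefaction wave of Burgers' equation. Its time derivative consists of two nonpositive terms and one integrable error.

## 1. Introduction

### The theorem

Consider
$$u_{tt}-u_{xx}+u=f(u),\qquad f(u)=|u|^{p-1}u-|u|^{q-1}u,\qquad 1<q<p<\infty, \tag{1}$$
for $t\ge0$ and $x\in\mathbb R$. Write $\vec u=(u,u_t)$ and $F(u)=\int_0^uf$. Let $\|\cdot\|$ be the norm of $X=H^1\times L^2$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2$ or $L^2\times L^2$. Orthogonality always refers to this product.

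Let $Q\in H^1$ be the positive even solution of $Q''-Q+f(Q)=0$. The operator $\mathcal L=-\partial_x^2+1-f'(Q)$ has exactly one negative eigenvalue $-\nu^2$, where $\nu>0$. Fix a corresponding eigenfunction $Y$. For $|\ell|<1$ put
$$\lambda=(1-\ell^2)^{-1/2},\qquad Q_\ell(x)=Q(\lambda x),\qquad Y_\ell(x)=Y(\lambda x),$$
$$\vec Q_\ell=(Q_\ell,-\ell Q_\ell'),\qquad Z^0_\ell=\partial_x\vec Q_\ell,\qquad Z_\ell^\pm=e^{\pm\ell\nu\lambda x}\big(\ell Y_\ell'\pm\nu\lambda Y_\ell,\;Y_\ell\big).$$
The soliton $\vec Q_\ell(x-\ell t)$ solves (1).

**Theorem (Yuan [11, Theorem 1.1]).** *Let $N\ge2$, $\sigma_1,\dots,\sigma_N\in\{\pm1\}$ and $-1<\ell_1<\dots<\ell_N<1$. There exist $L_0,C_0,\gamma_0,\delta_0>0$ with the following property. Let $L>L_0$ and $0<\delta<\delta_0$, and put $\eta=\delta+e^{-\gamma_0L}$. Let $\vec\varepsilon\in X$ and $y_1^0,\dots,y_N^0\in\mathbb R$ satisfy*
$$\|\vec\varepsilon\|<\delta,\qquad y_{n+1}^0-y_n^0>L\quad(1\le n<N).$$
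*Then there is $h\in\mathbb R^N$ with $\sum_n|h_n|\le C_0\eta$ such that the solution of (1) with*
$$\vec u(0)=\sum_{n=1}^N\big(\sigma_n\vec Q_{\ell_n}+h_nZ^+_{\ell_n}\big)(\cdot-y_n^0)+\vec\varepsilon \tag{2}$$
*exists for all $t\ge0$. Moreover, there are $C^1$ functions $y_n$ with $y_n(0)=y_n^0$ such that, for all $t\ge0$,*
$$\Big\|\vec u(t)-\sum_{n=1}^N\sigma_n\vec Q_{\ell_n}(\cdot-y_n(t))\Big\|\le C_0\eta,\qquad|\dot y_n(t)-\ell_n|\le C_0\eta .$$

In [11] the bounds on the centres are $|y_n(0)-y_n^0|\le C_0\eta$ and $|\dot y_n-\ell_n|\le C_0^2\eta$. They follow on taking $C_0\ge1$.

### Previous work

To our knowledge, the only previous proof is Yuan's. It adapts the method of Martel, Merle and Tsai [7, 8] for the generalized KdV and Schrödinger equations. It also uses the spectral analysis of moving solitons by Côte and Muñoz [5], and a topological choice of the unstable parameters as in Côte, Martel and Merle [4]. Chen and Jendrej [3] later proved conditional asymptotic stability of multi-solitons for the three-dimensional cubic equation by Strichartz estimates. Their result does not cover (1).

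### What is new

We keep the general scheme of monotonicity, coercivity and a topological argument. We simplify it in three ways.

1. **One explicit functional.** The proof in [11] combines $N-1$ localized functionals, with coefficients given by product formulas. Each has three parts and a cutoff of width $(t+a)^\alpha$, where $\frac12<\alpha<\frac47$. Its derivative contains a cross term that must be absorbed. We use one functional, whose derivative is the exact three-term identity (9). Concavity of a single function gives both the signs in (9) and the positivity of the principal part of the functional. This is the main new point.

2. **No implicit function theorem.** The proof in [11] applies it twice, to modulate the solution and to prepare the data. We define the centres by an explicit ODE that damps the translation modes. Preparing the data becomes a linear problem, and the bootstrap needs only two inequalities and no hierarchy of constants.

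3. **Elementary coercivity and interaction estimates.** We prove the positivity needed for a moving soliton in a few lines, instead of quoting [5]. One compactness argument then gives coercivity for $N$ solitons. One pointwise tail bound handles all interactions, with no case distinctions in $p$ and $q$.

Some of these devices have precedents. Martel and Merle [6] weight the momentum by a piecewise affine interpolation of the speeds. The correction by a multiple of $uu_t$ goes back to Morawetz [9] and also appears in [11]. Tracking a wave by a gradient-descent ODE is an idea used by Stannat [10] for parabolic fronts.

### Standard facts

Besides Brouwer's no-retraction theorem, we use the following classical facts. No result of [3]–[11] is used.

* **(S1)** Equation (1) is locally well posed in $X$, with continuous dependence on the data, and a solution continues as long as its norm stays bounded. This follows by contraction, since $u\mapsto f(u)$ is Lipschitz from bounded subsets of $H^1(\mathbb R)$ to $L^2$.
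* **(S2)** The functions $Q,Q',Q'',Q'''$ decay exponentially. The function $Y$ is even and has no zero, and $Y,Y',Y''=O(e^{-\nu|x|})$. See [1, §6] and [2, Ch. 2]. Hence $Z_\ell^0$, $Z_\ell^\pm$ and their first derivatives decay exponentially.
* **(S3)** If $v\in H^1$ and $v\perp Y$, then $\langle\mathcal Lv,v\rangle\ge0$, with equality only for $v\in\mathbb RQ'$. This is Sturm's oscillation theorem, since $\mathcal LQ'=0$ and $Q'$ has exactly one zero.

Beyond this, we only use that $f$ is odd and $C^1$, that $f'(0)=0$, and that
$$uf(u)-2F(u)\le0\quad\text{for small }|u|. \tag{3}$$
Indeed, the left side equals $\frac{p-1}{p+1}|u|^{p+1}-\frac{q-1}{q+1}|u|^{q+1}$.

Constants in $O(\cdot)$ and $\lesssim$ depend only on $f$, $Y$ and the speeds. We write $\lambda_n=(1-\ell_n^2)^{-1/2}$.

## 2. One soliton

For $w=(w_1,w_2)\in X$ put
$$e(w)=\tfrac12\big(w_1'^2+w_1^2+w_2^2\big)-F(w_1),\qquad S_\ell(w)=\int \big[e(w)+\ell w_1'w_2\big].$$
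The equation for $Q$ says that $\pm\vec Q_\ell$ are critical points of $S_\ell$. The Hessian at these points is the symmetric form
$$H_\ell(v,w)=\int\Big[\lambda^{-2}v_1'w_1'+\big(1-f'(Q_\ell)\big)v_1w_1+(v_2+\ell v_1')(w_2+\ell w_1')\Big]. \tag{4}$$
The first two terms are a rescaling of the form of $\mathcal L$. Let $J(w_1,w_2)=(w_2,-w_1)$ and $\alpha=\nu/\lambda$.

**Lemma 1.**

(a) *For all $w\in X$,*
$$H_\ell(w,Z_\ell^0)=0,\qquad H_\ell(w,JZ_\ell^\pm)=\mp\alpha\langle w,Z_\ell^\pm\rangle .$$
*In particular, taking $w=Z^0_\ell$ gives $Z_\ell^0\perp Z_\ell^\pm$.*

(b) *If $w\in X\setminus\{0\}$ is orthogonal to $Z_\ell^0$, $Z_\ell^+$ and $Z_\ell^-$, then $H_\ell(w,w)>0$.*

*Proof.* We drop the index $\ell$ from $H$ and $Z$.

(a) The first identity follows from (4) and $\mathcal LQ'=0$. For the second, put $\Upsilon=e^{\pm\ell\nu\lambda x}Y_\ell$ and $P=\ell\partial_x\pm\alpha$. Then $Z^\pm=(P\Upsilon,\Upsilon)$ and
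$$\partial_x^2-P^2=\lambda^{-2}(\partial_x\mp\ell\nu\lambda)^2-\nu^2 .$$
Thus $\mathcal LY=-\nu^2Y$ gives $-\Upsilon''+(1-f'(Q_\ell))\Upsilon=-P^2\Upsilon$. Integrating by parts,
$$H(w,JZ^\pm)=\langle w_1,(\ell\partial_x-P)P\Upsilon\rangle+\langle w_2,(\ell\partial_x-P)\Upsilon\rangle=\mp\alpha\langle w,Z^\pm\rangle .$$

(b) Suppose that $w$ is orthogonal to the three vectors and $H(w,w)\le0$. The first component of $JZ^\pm$ has positive scalar product with $Y_\ell$. So we can choose $k_\pm\in\mathbb R$ such that the first component of $v^\pm=w+k_\pm JZ^\pm$ is orthogonal to $Y_\ell$.

By (a), $H(w,JZ^\pm)=H(JZ^\pm,JZ^\pm)=0$, so $H(v^\pm,v^\pm)\le0$. By (4) and (S3), $v^\pm\in\mathbb RZ^0$. Using (a) again,
$$0=H(\cdot,v^--v^+)=\alpha\langle\,\cdot\,,k_-Z^-+k_+Z^+\rangle .$$
The vectors $Z^\pm(0)=Y(0)(\pm\nu\lambda,1)$ are independent, so $k_\pm=0$. Then $w\in\mathbb RZ^0$ and $w\perp Z^0$, so $w=0$. ∎

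## 3. The functional

Fix $L\geq 1$ and points with $y_{n+1}^0-y_n^0>L$. We construct an almost decreasing functional that agrees with $\lambda_nS_{\ell_n}$ near the line $z_n(t)=y_n^0+\ell_nt$.

**A velocity field.** Let $s(t,\cdot)$ be the continuous function that equals $\ell_n$ at $z_n(t)$, is affine between consecutive points $z_n(t)$, and is constant on the two outer half-lines. Between $z_n$ and $z_{n+1}$,
$$s=\ell_n+\frac{x-z_n(t)}{t+\tau_n},\qquad\tau_n=\frac{y_{n+1}^0-y_n^0}{\ell_{n+1}-\ell_n}>\frac L2 .$$
Hence $|s|<1$ and, off the lines $x=z_n(t)$,
$$s_t+ss_x=0,\qquad 0\le s_x\le\frac2{t+L}. \tag{5}$$

**A concave function.** The line $g_n(s)=\lambda_n(1-\ell_ns)$ is tangent at $\ell_n$ to the strictly concave function $\sqrt{1-s^2}$. So $\min_mg_m$ is concave, equals $g_n$ near $\ell_n$, and is positive at $\pm1$. Convolving it with a narrow, even, nonnegative mollifier gives a smooth concave function $g$ and constants $\kappa,\mu>0$ such that
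$$g=g_n\ \text{ on }[\ell_n-4\kappa,\ell_n+4\kappa],\qquad g(\pm1)\ge\mu .$$
Here $g$, $\kappa$ and $\mu$ depend only on the speeds.

**The weights.** With $s=s(t,x)$, define
$$A=g(s)-sg'(s),\qquad B=-g'(s),\qquad D=\tfrac12(1-s^2)B_x ,$$
$$\mathcal E_t(w)=\int\big[A\,e(w)+B\,w_1'w_2+D\,w_1w_2\big].$$

**Lemma 2.** *The weights are smooth and uniformly bounded, and*
$$(A,B,D)=(\lambda_n,\lambda_n\ell_n,0)\quad\text{if }|x-z_n(t)|\le2\kappa(t+L), \tag{6}$$
$$A-|B|\ge\mu,\qquad B_x\ge0,\qquad D\ge0, \tag{7}$$
$$D\lesssim(t+L)^{-1},\qquad|D_t|+|D_x|\lesssim(t+L)^{-2}. \tag{8}$$
*Every solution of (1) in $X$ satisfies*
$$\frac{d}{dt}\mathcal E_t(\vec u)=\int\Big[-B_x(u_x+su_t)^2+D\big(uf(u)-2F(u)\big)+u\,(D_tu_t-D_xu_x)\Big]. \tag{9}$$

*Proof.* In the region in (6) we have $|s-\ell_n|\le4\kappa$ by (5), and (6) follows. So the weights are constant near the corners of $s$, and hence smooth.

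Concavity gives (7), because
$$A\mp B=g(s)+(\pm1-s)g'(s)\ge g(\pm1),\qquad B_x=-g''(s)s_x\ge0 .$$
Between $z_n$ and $z_{n+1}$, the weight $D$ is a fixed smooth function of $s$ divided by $t+\tau_n$. On the outer half-lines it vanishes. Together with (5), this gives (8).

For (9), let $\Lambda=\frac12(u_t^2-u_x^2-u^2)+F(u)$, so that $e(\vec u)=u_t^2-\Lambda$. Equation (1) gives
$$\begin{aligned}
\partial_t(u_t^2-\Lambda)&=\partial_x(u_xu_t),\\
\partial_t(u_xu_t)&=\partial_x(u_x^2+\Lambda),\\
\partial_t(uu_t)&=\partial_x(uu_x)+2\Lambda+uf(u)-2F(u).
\end{aligned}$$
Multiply by $A$, $B$, $D$ respectively and integrate by parts. Then $\frac d{dt}\mathcal E_t(\vec u)$ equals the last two terms of (9) plus
$$\int\big[A_tu_t^2+(B_t-A_x)u_tu_x-B_xu_x^2+(2D-A_t-B_x)\Lambda\big].$$
By the chain rule and (5),
$$A_x=sB_x,\qquad B_t=-sB_x,\qquad A_t=-s^2B_x .$$
So the coefficient of $\Lambda$ vanishes, and the other three terms add up to $-B_x(u_x+su_t)^2$.

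To justify the computation in $X$, apply it to a spatial mollification $u^\epsilon$ of $u$. This solves (1) up to the error $f(u)^\epsilon-f(u^\epsilon)$, which tends to $0$ in $L^2$, locally uniformly in $t$. The time-integrated identity therefore passes to the limit. ∎

## 4. Coercivity

Let $t\ge0$, and let $y_1,\dots,y_N$ be any centres. Put
$$\vec Q_n=\sigma_n\vec Q_{\ell_n}(\cdot-y_n),\qquad\vec U=\sum_n\vec Q_n,\qquad Z_n^0=\partial_x\vec Q_n,\qquad Z_n^\pm=Z_{\ell_n}^\pm(\cdot-y_n).$$
Let $Q_n$ and $U$ be the first components of $\vec Q_n$ and $\vec U$. For $\varphi\in X$ define
$$a_n^j=\langle\varphi,Z_n^j\rangle\quad(j\in\{0,+,-\}),\qquad a^j=(a_n^j)_{n=1}^N,\qquad a=(a^0,a^+,a^-),$$
$$\mathcal H(\varphi)=\int\big[A(\varphi_1'^2+\varphi_1^2+\varphi_2^2)+2B\varphi_1'\varphi_2\big]-\sum_n\lambda_n\int f'(Q_n)\varphi_1^2 .$$
We use Euclidean norms for $a$ and $a^j$.

Call the centres *admissible* if $|y_n-z_n(t)|\le\kappa t$ for all $n$. In that case (6) applies on a neighbourhood of
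$$I_n=[y_n-\kappa L,\;y_n+\kappa L].$$
These intervals are disjoint, since $B/A=\ell_n$ on $I_n$.

**Lemma 3.** *There is a constant $M$ such that, for $L\ge M$, all $t\ge0$, all admissible centres and all $\varphi\in X$,*
$$\mathcal H(\varphi)+M|a|^2\ge M^{-1}\|\varphi\|^2 .$$

*Proof.* The form $\mathcal H$ is uniformly bounded. So if the lemma fails, there is a sequence of choices of $(L,y^0,t,y,\varphi)$ with
$$L\to\infty,\qquad\|\varphi\|=1,\qquad a\to0,\qquad\limsup\mathcal H(\varphi)\le0 .$$
Along a subsequence, $\varphi(\cdot+y_n)\rightharpoonup w^n$ in $X$ for each $n$. Since $a\to0$, the limit $w^n$ is orthogonal to $Z_{\ell_n}^0$ and $Z_{\ell_n}^\pm$. Since $f'(Q)$ vanishes at infinity, Rellich's theorem gives
$$\int f'(Q_n)\varphi_1^2\to\int f'(Q_{\ell_n})(w_1^n)^2. \tag{10}$$

By (7), the first integrand in $\mathcal H$ is at least $\mu(\varphi_1'^2+\varphi_1^2+\varphi_2^2)$. We may therefore bound its integral below by keeping only the windows $|x-y_n|\le r$, for fixed $r$. These eventually lie in the disjoint intervals $I_n$, where $(A,B)=(\lambda_n,\lambda_n\ell_n)$. Use weak lower semicontinuity on each window, and then let $r\to\infty$. With (10), this gives
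$$0\ge\liminf\mathcal H(\varphi)\ge\sum_n\lambda_nH_{\ell_n}(w^n,w^n).$$
By Lemma 1(b), every $w^n$ is zero. But then (10) gives $\liminf\mathcal H(\varphi)\ge\mu>0$, a contradiction. ∎

## 5. Proof of the theorem

Fix $c>0$ such that all $\vec Q_{\ell_n}$ and $Z^j_{\ell_n}$ are $O(e^{-c|x|})$. Set
$$\gamma_0=c\kappa/3,\qquad\eta=\delta+e^{-\gamma_0L}.$$
It suffices to prove the conclusion for all sufficiently small $\eta$. Note that $\eta\to0$ forces $L\to\infty$.

A constant $K\ge1$ will be fixed in Lemma 4. Constants in $O(\cdot)$ and $\lesssim$ are independent of $K$, but the required smallness of $\eta$ may depend on $K$. The symbol $o(\cdot)$ refers to $\eta\to0$ with $K$ fixed, uniformly in all other variables.

### The centres and the data

Given a solution with data (2), define $y(t)$ and $\varphi(t)$, in the notation of Section 4, by
$$\varphi=\vec u-\vec U,\qquad\dot y_n=\ell_n-K\langle\varphi,Z_n^0\rangle,\qquad y_n(0)=y_n^0. \tag{11}$$
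The right side of this ODE is bounded and Lipschitz in $(y,\vec u)$ when $\vec u$ ranges over a bounded subset of $X$. So $y$ exists and is $C^1$ as long as $\vec u$ exists, and it depends continuously on the data.

At time zero,
$$\varphi(0)=\vec\varepsilon+\sum_mh_mZ_m^+,\qquad a_n^+(0)=\langle\vec\varepsilon,Z_n^+\rangle+\sum_mh_m\langle Z_m^+,Z_n^+\rangle .$$
As $L\to\infty$, the Gram matrix here tends to a fixed invertible diagonal matrix. So for each $b\in\mathbb R^N$ with $|b|\le\eta$ there is a unique $h=h(b)$, affine in $b$, for which $a^+(0)=b$. It satisfies
$$|h|+\|\varphi(0)\|\lesssim\eta. \tag{12}$$
From now on we consider only these data.

### The a priori estimate

**Lemma 4.** *There is $K\ge1$ such that the following holds for small $\eta$. The bounds*
$$\|\varphi(t)\|\le K\eta,\qquad|a^+(t)|\le\eta \tag{13}$$
*hold at $t=0$. If they hold on $[0,T]$, then on $[0,T]$*
$$\|\varphi\|\le\tfrac12K\eta,\qquad\text{and}\qquad\frac d{dt}|a^+|^2>0\ \text{ whenever }|a^+|=\eta .$$

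*Proof.* Assume (13) on $[0,T]$. By (11), $|\dot y_n-\ell_n|\lesssim K^2\eta$, so the centres are admissible for small $\eta$. Put
$$\rho=\sum_ne^{-c|x-y_n|}\,\mathbf 1_{\mathbb R\setminus I_n},\qquad\text{so that}\qquad\|\rho\|_{L^1}+\|\rho\|_{L^\infty}\lesssim e^{-c\kappa L}\le\eta^3 .$$
All interactions are controlled by the bound
$$|\vec Q_n|+|\partial_x\vec Q_n|+|Z_n^\pm|\lesssim\rho\quad\text{outside }I_n. \tag{14}$$
Thus $\vec U=\vec Q_n+O(\rho)$ on $I_n$, and $\vec U=O(\rho)$ outside $\bigcup_nI_n$. The same holds for the $x$-derivatives. Also $\|\varphi_1\|_{L^\infty}\le K\eta$.

**Step 1: the modes.** Subtracting the equations of the solitons from (1) gives, in $L^2\times H^{-1}$,
$$\partial_t\varphi=\big(\varphi_2,\ \varphi_1''-\varphi_1+R\big)-K\sum_ma_m^0Z_m^0,\qquad R=f(U+\varphi_1)-\sum_mf(Q_m).$$
Insert this into
$$\dot a_n^j=\langle\partial_t\varphi,Z_n^j\rangle-\dot y_n\langle\varphi,\partial_xZ_n^j\rangle .$$
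Each of the following three changes costs $o(\eta)$.

* Replace $R$ by $f'(Q_n)\varphi_1$. By (14) and $f\in C^1$, the difference is uniformly $o(\eta)$ on $I_n$. Outside $I_n$ it is $O(K\eta)$, and there $Z_n^j=O(\rho)$.
* Drop the terms $Ka_m^0Z_m^0$ with $m\ne n$. By (14), $\langle Z_m^0,Z_n^j\rangle=O(\eta^3)$.
* Replace $\dot y_n$ by $\ell_n$. The error is $O(K^3\eta^2)$.

Let $H_n$ be the form $H_{\ell_n}$ translated by $y_n$. After integration by parts, what remains is
$$\dot a_n^j=-H_n(\varphi,JZ_n^j)-Ka_n^0\langle Z_n^0,Z_n^j\rangle+o(\eta).$$
By Lemma 1(a) and (13), with $\alpha_n=\nu/\lambda_n$,
$$\dot a_n^\pm=\pm\alpha_na_n^\pm+o(\eta),\qquad\dot a_n^0=-K\|Z^0_{\ell_n}\|_{L^2}^2\,a_n^0+O(K\eta).$$
When $|a^+|=\eta$, this gives
$$\frac d{dt}|a^+|^2\ge2\eta^2\min_n\alpha_n-o(\eta^2)>0 .$$
The equations for $a^-$ and $a^0$ are damped. For $a^0$, both the damping rate and the bound on the source are proportional to $K$, so $K$ cancels on integration. With (12) and (13), we obtain
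$$|a(t)|\lesssim\eta\quad\text{on }[0,T]. \tag{15}$$

**Step 2: monotonicity.** The weight $D$ and its derivatives vanish on $\bigcup_nI_n$. Outside this set, (13) and (14) show that $|u|\lesssim K\eta$ and that $u,u_x,u_t$ are $O(K\eta)$ in $L^2$. By (7) and (3), the first two terms in (9) are nonpositive. By (8), the third is $O(K^2\eta^2(t+L)^{-2})$. Integrating in time,
$$\mathcal E_t(\vec u(t))\le\mathcal E_0(\vec u(0))+O(K^2\eta^2/L)=\mathcal E_0(\vec u(0))+o(\eta^2). \tag{16}$$

**Step 3: expansion.** We claim that
$$\mathcal E_t(\vec U+\varphi)=\mathcal E_*+\tfrac12\mathcal H(\varphi)+o(\eta^2),\qquad\mathcal E_*=\sum_n\lambda_nS_{\ell_n}(\vec Q_{\ell_n}). \tag{17}$$
Expand the integrand to second order in $(\varphi_1,\varphi_1',\varphi_2)$. Only $F$ produces a remainder. This remainder is $o(1)\varphi_1^2$, because $f'$ is uniformly continuous on bounded sets.

The term of order zero and the coefficients of the linear terms are locally Lipschitz functions of $(\vec U,U_x)$ that vanish at $0$. Compare each with the sum over $n$ of the corresponding terms for $\lambda_nS_{\ell_n}(\vec Q_n+\varphi)$. On $I_n$, the $n$-th summand matches up to $O(\rho)$ by (6) and (14), and the other summands are $O(\rho)$. Outside $\bigcup_nI_n$, everything is $O(\rho)$. The terms of order zero and one therefore contribute
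$$\sum_n\lambda_n\big[S_{\ell_n}(\vec Q_n)+S_{\ell_n}'(\vec Q_n)\varphi\big]+O(\eta^3)=\mathcal E_*+O(\eta^3),$$
since $\vec Q_n$ is a critical point of $S_{\ell_n}$.

The same comparison, using continuity of $f'$ and $f'(0)=0$, gives $Af'(U)=\sum_n\lambda_nf'(Q_n)+o(1)$ uniformly in $x$. Also $D=o(1)$ by (8). So the quadratic terms contribute $\frac12\mathcal H(\varphi)+o(\eta^2)$, which proves (17).

**Step 4: choice of $K$.** By (16), (17) at times $0$ and $t$, and (12), we have $\mathcal H(\varphi(t))\le O(\eta^2)$. Lemma 3 and (15) now give $\|\varphi(t)\|\le C_1\eta$, with $C_1$ independent of $K$. Enlarge $C_1$ so that it exceeds $1$ and the constant in (12), and take $K=2C_1$. ∎

### Choice of the unstable parameters

For $|b|\le\eta$, let $T(b)\in[0,\infty]$ be the supremum of the times $T$ such that the solution with parameter $h(b)$ exists and satisfies (13) on $[0,T]$.

Suppose that $T(b)<\infty$ for every $b$. By (S1), the solution continues beyond $T(b)$. By Lemma 4, the first bound in (13) is strict on $[0,T(b)]$, so $|a^+(T(b))|=\eta$. The second assertion of Lemma 4 then shows that $|a^+|<\eta$ on $[0,T(b))$, and that $|a^+|>\eta$ just after $T(b)$.

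These strict inequalities and continuous dependence on the data imply that $T(b)$ is continuous in $b$. They also give $T(b)=0$ when $|b|=\eta$. Hence $b\mapsto a^+(T(b))$ is a continuous retraction of the ball $\{|b|\le\eta\}$ onto its boundary. This contradicts Brouwer's theorem.

So $T(b)=\infty$ for some $b$, and the corresponding solution is global. By (11), (12) and (13), for all $t\ge0$,
$$\sum_n|h_n|\lesssim\eta,\qquad\|\varphi(t)\|\le K\eta,\qquad y_n(0)=y_n^0,\qquad|\dot y_n(t)-\ell_n|\lesssim K^2\eta .$$
Since $K$ is now a fixed constant, the theorem follows. ∎
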